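\documentclass[prd,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Space-time uncertainty and operational dimension: a two-sided relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a flat space-time in which proper times fluctuate in a Poincar\'e-invariant way and independently in disjoint regions. With no assumption on the tails of the fluctuations, we prove that the uncertainty $\delta l$ and the systematic shortening of measured intervals bound each other. As a result, the dimension found by comparing volumes with clock readings approaches four from below, at a rate fixed by $\delta l/l$ up to constant factors. If $\delta l$ follows the K\'arolyh\'azy or the random walk law, the deviation from four at resolution $\delta l$ is of order $r^{-2/9}/\ln r$ or $r^{-1/4}/\ln r$, where $r=l/l_P$. The earlier estimates were $r^{-2/3}/\ln r$ and $r^{-1/2}/\ln r$. For causal sets we obtain upper and lower bounds without assuming any uncertainty law.
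\end{abstract}

\maketitle

\section*{Introduction}

A statement about the dimension of space-time has physical content only when one says how it is to be measured. Such a measurement compares the content of a region with its size, and it is always made at a finite resolution. Zeilinger and Svozil observed that the outcome need not be an integer \cite{ZS}. Quantum gravity makes the finite resolution a matter of principle \cite{Mead}, and Maziashvili combined the two ideas into an estimate of how far the operational dimension lies below four \cite{M1}.

Scale-dependent dimensions appear in many approaches to quantum gravity \cite{Carlip}. Amelino-Camelia, Calcagni and Ronco conjectured that this running is directly tied to the fuzziness of distances \cite{ACR}. Their evidence comes from multifractional models, where the running is built in from the start.

In this Letter we prove a large-distance form of this connection, in both directions, for all space-times that obey a Lorentz-invariant version of the random walk hypothesis of \cite{M1}. The two basic inequalities are Eqs.(\ref{upper}) and (\ref{lower}). The results for the dimension are Eqs.(\ref{sign}), (\ref{equiv}) and (\ref{main}). The speed of light is set to one. The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\leq A\leq CB$ at all sufficiently large scales.

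\subsection*{Space-time uncertainty relation}

Thought experiments with clocks and light signals suggest that an interval $l$ is uncertain by
\begin{equation}\label{law}
\delta l\asymp l_P^{1-\chi}\,l^{\chi}~,
\end{equation}
with $\chi=1/3$ according to K\'arolyh\'azy \cite{Karol} and $\chi=1/2$ in the random walk picture \cite{AC}. In \cite{M1} a box of side $l$ is divided into cells of side $\delta l$, and the side of the box is replaced by $l-\delta l$. Counting the cells then gives
\begin{equation}\label{old}
4-\alpha_{\rm op}\approx\frac{4\,\delta l}{l\,\ln(l/\delta l)}~.
\end{equation}
A later count, based on volume fluctuations, gave the smaller value $(l_P/l)^2/\ln(l/l_P)$ in the random case \cite{M2}.

The argument for Eq.(\ref{old}) leaves three points open. The sign in $l-\delta l$ is chosen by hand. A random spread is treated as a systematic shift of the same size, although the errors of an ordinary random walk average to zero. Finally, the cells are treated as sharp, although they are subject to the same uncertainty relation as the box. We shall see that the first two steps can be justified up to a constant factor, and that correcting the third changes the power of $l$.

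\section*{Lorentz-invariant random walk approach}

The random walk hypothesis says that errors made in different places are independent and add up. Let us state it without reference to a frame. Denote by $\tau(x,y)$ the Minkowski proper time between two events. A worldline is a future-directed piecewise straight causal curve, understood to contain its final point but not its initial point. A clock carried along the worldline $\gamma$ shows a random reading $\Theta(\gamma)\geq0$. As in relativity, the measured interval is the largest reading,
\[
T(x,y)=\sup_{\gamma:\,x\to y}\Theta(\gamma)~.
\]
We assume the following.

\begin{enumerate}
\item[(i)] The readings add when worldlines are joined.
\item[(ii)] Their joint distribution is invariant under proper orthochronous Poincar\'e transformations. Thus $T(x,y)$ is distributed as a variable $T_l$ that depends only on $l=\tau(x,y)$.
\item[(iii)] The readings of worldlines lying in disjoint regions form independent families.
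\item[(iv)] The mean $m(l)=\langle T_l\rangle$ is finite, and the clocks are calibrated so that $m(l)/l\to1$ as $l\to\infty$.
\end{enumerate}

The suprema of readings inside a cylinder, slab or half-space are taken to be random variables belonging to that region, and (ii), (iii) are understood to cover them. Causal sets obey these assumptions, as we check below. We define the uncertainty and the \emph{lag} by
\[
\delta l\equiv\sigma(l)=\big\langle|T_l-m(l)|\big\rangle~,\qquad f(l)=l-m(l)~.
\]

From (i) we have the reverse triangle inequality $T(x,z)\geq T(x,y)+T(y,z)$ for causally ordered events. Hence $m(l+l')\geq m(l)+m(l')$, and (iv) gives $0\leq f(l)\leq l$. On average a measured interval can only be shortened.

We write $X_+=\max(X,0)$ and introduce
\[
F(l)=\sup_{s\leq l}f(s)~,\qquad Q(l)=\sup_{s\leq l}\big\langle(s-T_s)_+\big\rangle~,\qquad \mu(l)=l-F(l)~.
\]
The functions under both suprema are subadditive by the reverse triangle inequality. So $F$ and $Q$ are nondecreasing and subadditive. Since $\sigma/2=\langle(T_l-m)_+\rangle=\langle(m-T_l)_+\rangle$, we have
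\begin{equation}\label{basic}
F(l)\leq Q(l)\leq l~,\qquad \sigma(l)\leq2Q(l)~,\qquad
\big\langle(l-T_l)_+\big\rangle=f(l)+\big\langle(T_l-l)_+\big\rangle~.
\end{equation}
Moreover $0\leq F(s+u)-F(s)\leq u$, so $\mu$ is continuous and nondecreasing, and $\mu\leq m$.

We shall need to control infinitely many intervals at once, knowing only the mean deviation of a single one. This can be done by prolonging the worldlines to a common later event. Related devices are used in last-passage percolation \cite{prolong}.

Let $z$ lie in the timelike future of $x$, with $\tau(x,z)=L$. For rational $t$, let $M_t$ be the conditional mean of $T(x,z)-m(L)$ given the half-space of times $\leq t$. This is a martingale. By Doob's maximal inequality, $Z=\sup_t(M_t)_+$ obeys
\begin{equation}\label{doob}
P(Z>\lambda)\leq\frac{\langle(T_L-m(L))_+\rangle}{\lambda}=\frac{\sigma(L)}{2\lambda}\qquad(\lambda>0)~.
\end{equation}
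Take an event $y$ with rational coordinates, timelike between $x$ and $z$, and let $t$ be its time. The interval $T(x,y)$ belongs to the half-space of times $\leq t$, while $T(y,z)$ is independent of that half-space. The conditional mean of the reverse triangle inequality therefore gives, with probability one,
\begin{equation}\label{max}
T(x,y)\leq m(L)-\mu\big(\tau(y,z)\big)+Z~.
\end{equation}
This extends simultaneously to \emph{all} $y$ in the causal future of $x$ and the timelike past of $z$. Indeed, approach $y$ by rational events $y'$ from its future, and use $T(x,y)\leq T(x,y')$ and the continuity of $\mu$. Conditioning on times $>t$ instead proves the time-reversed inequality, which bounds $T(y,z)$.

Now put $x=0$, fix $0<l<L$, and set $\kappa^2=(L-l)/(2L)$. Consider the events
\[
y=(t,\,t{\bf v})~,\quad 0<t\leq l~,\quad v=|{\bf v}|\leq1~,\qquad
z_{\bf u}=L\big(\sqrt{1+{\bf u}^2},\,{\bf u}\big)~.
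\]
With $b=L-t$, the bound $\sqrt{1+{\bf u}^2}\leq1+{\bf u}^2/2$ gives
\[
\tau(y,z_{\bf u})^2=L^2+t^2(1-v^2)-2Lt\big(\sqrt{1+{\bf u}^2}-{\bf u}\cdot{\bf v}\big)
\geq b^2+tb\,v^2-Lt\,|{\bf u}-{\bf v}|^2~.
\]
If $|{\bf u}-{\bf v}|\leq\kappa v$, the right side is at least $b^2+tbv^2/2$. Then $z_{\bf u}$ is in the timelike future of $y$, and $\tau(y,z_{\bf u})\geq b+\min(t,b)\,v^2/5$, because $\sqrt{1+q/2}\geq1+q/5$ for $0\leq q\leq1$.

Fix $v_0,\lambda>0$. In each shell $2^kv_0\leq v<2^{k+1}v_0$, $k=0,1,\dots$, choose a maximal set of vectors ${\bf u}$ with mutual distances at least $\kappa2^kv_0$. By comparison of volumes it has at most $(1+4/\kappa)^3\leq(5/\kappa)^3$ members, and every ${\bf v}$ in the shell is within $\kappa v$ of one of them. Apply Eq.(\ref{max}) to each $z_{\bf u}$ of the $k$th shell, and require its variable $Z$ to be at most $2^k\lambda$. Summing Eq.(\ref{doob}) over all members and shells, we find that, except with probability at most $(5/\kappa)^3\sigma(L)/\lambda$,
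\begin{equation}\label{cone}
T(0,y)\leq m(L)-\mu\Big(L-t+\min(t,L-t)\,\frac{v^2}{5}\Big)+\lambda\,\frac{v}{v_0}
\qquad\mbox{for all}~~0<t\leq l~,~~v_0\leq v\leq1~.
\end{equation}
The time-reversed statement holds as well.

\section*{The uncertainty limits the lag}

Call a positive function $\varphi$ a \emph{growth law of index} $a$, where $0<a\leq1/2$, if $\varphi(l)/l^a$ is nondecreasing and $\varphi(l)/l^{1-a}$ is nonincreasing. Every power $l^\chi$ with $0<\chi<1$ is a growth law. Suppose that $\sigma\leq\varphi$ at all scales. To bound the lag we cut an interval in the middle, in the spirit of \cite{BB,Alex1}. Eq.(\ref{cone}) will take the place of the exponential tail bounds used there.

Take $0<\beta\leq1/2$, and let $N\geq0$ be the least number such that $f(s)\leq\beta s+N\varphi(s)$ for all $s$. It is finite, because $f(s)\leq\beta s$ at large $s$, while $f(s)\leq s$ and $s/\varphi(s)$ is nondecreasing. The same bound then holds for $F$. Fix $0<\eta<1/2$, depending only on $a$, such that
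\[
\theta\equiv2^{-a}+(2\eta)^a<1~.
\]
For a given $L$ put
\[
b=\eta L~,\qquad l=L-b~,\qquad\kappa^2=\eta/2~,\qquad
\lambda=8\big[(5/\kappa)^3+1\big]\varphi(L)~,\qquad v_0^2=10\lambda/b~.
\]
Note that $\mu(s)\geq(1-\beta)s-N\varphi(2b)$ for $s\leq2b$.

Assume first that $lv_0<b$, and consider the events $y=(l,l{\bf v})$. For $v\geq v_0$ we use Eq.(\ref{cone}). Its last term is absorbed, since $(1-\beta)bv^2/5\geq\lambda v^2/v_0^2\geq\lambda v/v_0$. For $v<v_0$ we use Eq.(\ref{max}) with $z=(L,{\bf 0})$ and require $Z\leq\lambda$. Here $\tau(y,z)=\sqrt{b^2-l^2v^2}\geq b-10\lambda/\eta^2$. Together the two cases show that, with probability at least $7/8$, all these $y$ obey
\[
T(0,y)\leq B\equiv m(L)-(1-\beta)b+N\varphi(2b)+11\lambda/\eta^2~.
\]
By the time-reversed estimates, the intervals from these $y$ to $(2l,{\bf 0})$ are also all at most $B$ with probability at least $7/8$.

Every worldline from $0$ to $(2l,{\bf 0})$ passes through one such $y$. Thus $P(T_{2l}\leq2B)\geq3/4$. On the other hand, Markov's inequality gives $P\big(T_{2l}\geq m(2l)-\sigma(2l)\big)\geq1/2$. The two events must overlap, so $m(2l)-\sigma(2l)\leq2B$. In terms of the lag this reads
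\[
f(L)\leq\tfrac12f(2l)+\tfrac12\sigma(2l)+\beta b+N\varphi(2b)+11\lambda/\eta^2~.
\]
Insert $f(2l)\leq2\beta l+N\varphi(2l)$, together with $\varphi(2l)\leq2^{1-a}\varphi(L)$ and $\varphi(2b)\leq(2\eta)^a\varphi(L)$. Since $l+b=L$, we get
\[
f(L)\leq\beta L+(\theta N+C)\,\varphi(L)~,
\]
with $C$ depending only on $a$. In the remaining case $lv_0\geq b$ this bound holds too, because then $f(L)\leq L\leq10\lambda/\eta^3$.

The definition of $N$ now gives $N\leq\theta N+C$, so $N$ is bounded independently of $\beta$. Letting $\beta\to0$, we arrive at the first inequality. \emph{For every growth law $\varphi$ of index $a$,}
\begin{equation}\label{upper}
\delta l\leq\varphi(l)~~\mbox{for all}~l\qquad\Longrightarrow\qquad F(l)\leq C_a\,\varphi(l)~~\mbox{for all}~l~,
\end{equation}
\emph{where $C_a$ depends only on $a$.}

If $\sigma\leq A\varphi$ is known only for $l\geq l_0$, apply this to $A\varphi(l)+2l_0^{1-a/2}l^{a/2}$. This is a growth law of index $a/2$, and it dominates $\sigma$ everywhere because $\sigma(l)\leq2l$. The added term is negligible against $\varphi$ at large $l$. Hence for every growth law of index $a$
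\begin{equation}\label{upperlim}
\limsup_{l\to\infty}\frac{F(l)}{\varphi(l)}\leq C_{a/2}\limsup_{l\to\infty}\frac{\delta l}{\varphi(l)}~.
\end{equation}

\section*{The uncertainty forces a lag}

The converse rests on the freedom of a clock to choose its route. A detour through a favorable fluctuation gains time, and the time dilation paid for it is only of second order in the displacement. By (iv) there can be no net gain in the long run, so the lag must compensate. The confinement of optimal paths and the comparison of parallel cylinders are familiar from first-passage percolation \cite{NP}. Here we carry them out with first moments only.

Let $T_l^R$ be the largest reading among the worldlines from $0$ to $(l,{\bf 0})$ that stay in the cylinder $|{\bf x}|<R$. Use Eq.(\ref{cone}) and its time reverse with
\[
L=2l~,\qquad\kappa=1/2~,\qquad v_0=R/l~,\qquad\lambda=R^2/(10\,l)~,
\]
and suppose that $\lambda\geq2Q(l)$. A worldline that leaves the cylinder contains an event $y=(t,t{\bf v})$ with $0<t<l$ and $tv\geq R$. Then $v\geq v_0$ and $tv^2/5\geq Rv/5=2\lambda v/v_0$. As $m(2l)\leq2l$ and $F(2l)\leq2Q(l)$, Eq.(\ref{cone}) gives
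\[
T(0,y)\leq t-\frac{tv^2}{5}+F(2l)+\lambda\frac{v}{v_0}\leq t+2Q(l)-\lambda\leq t~.
\]
In the same way the rest of the worldline reads at most $l-t$. So no worldline leaving the cylinder reads more than $l$, except with probability at most $2000\,\sigma(2l)/\lambda$. Since $\sigma(2l)\leq4Q(l)$, we obtain for every $g\geq0$
\begin{equation}\label{tube}
P\big(T^R_l>l+g\big)\geq P\big(T_l>l+g\big)-C_1\frac{l\,Q(l)}{R^2}~,\qquad C_1=8\cdot10^4~.
\end{equation}
If $\lambda<2Q(l)$ the right side is negative, so Eq.(\ref{tube}) holds for all $R>0$.

Now suppose that $P(T^R_l\geq l+g)\geq q>0$. In the slab $0<t\leq l$, place a copy of the cylinder around every site of the cubic lattice of spacing $2R$. Call a copy \emph{favorable} if its own $T^R_l$ is at least $l+g$. The copies are disjoint and hence independent. Let ${\bf a}$ be the favorable site nearest to the origin, with ties broken by a fixed rule, and let $W=|{\bf a}|$.

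The ball of radius $2\sqrt3Rs$ contains at least $(2\lfloor s\rfloor+1)^3\geq s^3$ sites. Therefore $P(W>2\sqrt3Rs)\leq e^{-qs^3}$, and
\[
\langle W^2\rangle\leq12R^2\int_0^\infty2s\,e^{-qs^3}ds\leq w^2\equiv12R^2q^{-2/3}~.
\]

Take $H\geq\max(l,2w)$, and consider the interval from $(-H,{\bf 0})$ to $(l+H,{\bf 0})$. If $W<H$, send the clock through the cylinder at ${\bf a}$. The two outer legs lie outside the slab, so their readings for any fixed site are independent of which site is chosen. Given ${\bf a}$, each leg has mean
\[
m\big(\sqrt{H^2-W^2}\big)\geq H-W^2/H-F(H)~.
\]
If $W\geq H$, we use only $T\geq0$. Thus
\[
2H+l\geq m(2H+l)\geq(2H+l+g)\,P(W<H)-2w^2/H-2F(H)~.
\]
Since $P(W\geq H)\leq w^2/H^2\leq1/4$ and $2H+l\leq3H$, it follows that
\begin{equation}\label{detour}
g\leq\frac{10\,w^2}{H}+4F(H)\qquad\mbox{for all}~~H\geq\max(l,2w)~.
\end{equation}

Let us abbreviate $F=F(l)$ and $Q=Q(l)$, and assume $Q>0$, as otherwise there is nothing to prove. By subadditivity $F(H)\leq2HF/l$. The choice $H=l+2w\sqrt{l/F}$, or $H\to\infty$ if $F=0$, turns Eq.(\ref{detour}) into
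\[
g\leq8F+21\,w\sqrt{F/l}~.
\]
Take any $g\geq0$ with $p=P(T_l>l+g)>0$. By Eq.(\ref{tube}) we may use $R^2=2C_1lQ/p$ and $q=p/2$. Then $w$ is a numerical multiple of $\sqrt{lQ}\;p^{-5/6}$, and so
\[
g\leq8F+C_2\sqrt{FQ}\;p^{-5/6}
\]
with a numerical constant $C_2$. Equivalently,
\[
P\big(T_l-l>8F+s\big)\leq\Big(\frac{C_2\sqrt{FQ}}{s}\Big)^{6/5}\qquad(s>0)~.
\]
The exponent exceeds one because the detour has three spatial directions at its disposal. The tail is thus integrable, and $\langle(T_l-l)_+\rangle\leq8F+6C_2\sqrt{FQ}$. By Eq.(\ref{basic}),
\[
\big\langle(l-T_l)_+\big\rangle\leq9F+6C_2\sqrt{FQ}~.
\]
This holds at every scale and the right side is nondecreasing in $l$, so it bounds $Q$ itself. Finally $6C_2\sqrt{FQ}\leq Q/2+18C_2^2F$, and $Q$ is finite. We arrive at the second inequality. \emph{There is a numerical constant $C$ such that, in every space-time obeying (i)--(iv) and at every scale,}
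\begin{equation}\label{lower}
\delta l\leq2Q(l)\leq C\,F(l)~.
\end{equation}

Let us compare Eqs.(\ref{upper}) and (\ref{lower}) with what is known in first-passage percolation, where the analogue of the lag is called the non-random fluctuation. The closest result is that of Basu, Sidoravicius and Sly \cite{BSS}. They obtain a scale-by-scale comparison with the standard deviation for rotationally invariant models, using planarity and stretched exponential concentration. In higher dimensions, Alexander's upper bounds require exponential tails at the scale of the fluctuations \cite{Alex1,Alex2}. The lower bounds of \cite{ADH} compare exponents and leave out the random walk value $\chi=1/2$. We are not aware of an earlier two-sided comparison in four dimensions that loses only constant factors and needs no tail assumption.

\section*{Space-time dimension}

The Lorentz-invariant counterpart of a box is a causal diamond. A diamond of height $l$ has volume $\pi l^4/24$, so it holds the volume of $(l/\epsilon)^4$ cells of height $\epsilon$. The same ratio holds for the mean volumes if the volume element fluctuates in a translation-invariant way. An observer measures the heights of both the diamond and the cell with clocks, and finds on average $m(l)$ and $m(\epsilon)$. As in \cite{ZS,M1}, the operational dimension is the exponent relating the number of cells to the ratio of sizes:
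\begin{equation}\label{dim}
\alpha_{\rm op}(\epsilon,l)=\frac{\ln\big[(l/\epsilon)^4\big]}{\ln\big[m(l)/m(\epsilon)\big]}~,\qquad l\geq2\epsilon~,\quad m(\epsilon)>0~.
\end{equation}
It does not depend on the units of time or volume, and it equals four in classical Minkowski space.

Since $m(k\epsilon)\geq k\,m(\epsilon)$, the deviation $\Delta=4-\alpha_{\rm op}$ obeys
\begin{equation}\label{sign}
\Delta(\epsilon,k\epsilon)\geq0~,\qquad k=2,3,\dots
\end{equation}
This does not use (iii). The sign comes from the Lorentzian signature, and the ordinary triangle inequality would reverse it.

To find the size of the deviation, put $\rho(s)=-\ln\big(1-f(s)/s\big)$. Then $\rho(s)\to0$ as $s\to\infty$, $f(s)/s\leq\rho(s)\leq2f(s)/s$ at large $s$, and
\begin{equation}\label{exact}
\Delta(\epsilon,l)=\frac{4\,[\rho(\epsilon)-\rho(l)]}{\ln(l/\epsilon)+\rho(\epsilon)-\rho(l)}~.
\end{equation}
At large $l$ this gives $\rho(l)-\rho(2l)\leq\Delta(l,2l)\leq12F(l)/l$. Summing the first of these inequalities over successive doublings, we get
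\begin{equation}\label{sum}
\frac{f(l)}{l}\leq\sum_{k=0}^\infty\Delta\big(2^kl,\,2^{k+1}l\big)~.
\end{equation}
Suppose that $\Delta(l,2l)\leq A\varphi(l)/l$ at large $l$, for a growth law of index $a$. Then Eq.(\ref{sum}) gives $F(l)\leq A\varphi(l)/(1-2^{-a})+{\rm const}$, and Eq.(\ref{lower}) bounds $\delta l$. In the opposite direction, Eq.(\ref{upperlim}) bounds $F$ and hence $\Delta(l,2l)$. Therefore, \emph{in every space-time obeying (i)--(iv), and for every growth law $\varphi$,}
\begin{equation}\label{equiv}
c\,\limsup_{l\to\infty}\frac{\delta l}{\varphi(l)}\;\leq\;
\limsup_{l\to\infty}\frac{l\,\Delta(l,2l)}{\varphi(l)}\;\leq\;
C\,\limsup_{l\to\infty}\frac{\delta l}{\varphi(l)}~,
\end{equation}
\emph{where $c,C$ depend only on the index of $\varphi$.} The values $0$ and $\infty$ are allowed. So the fuzziness and the running of the dimension determine each other's order of magnitude.

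More can be said when the uncertainty follows a definite law, $\delta l\asymp\varphi(l)$. By Eqs.(\ref{upperlim}) and (\ref{lower}), $B_1\varphi\leq F\leq B_2\varphi$ at large scales, for some $B_1,B_2>0$. For an integer $K$, every $s\leq K\epsilon$ is a sum of at most $K$ pieces equal to $\epsilon$ and one shorter piece. Hence
\[
F(K\epsilon)\leq Kf(\epsilon)+F(\epsilon)~.
\]
Choosing $K$ with $B_1K^a\geq2B_2$, we get $f(\epsilon)\geq B_2\varphi(\epsilon)/K$ for all large $\epsilon$. Thus
\begin{equation}\label{shift}
l-\langle T_l\rangle\asymp\delta l~.
\end{equation}
Up to a constant factor, this is the replacement $l\to l-\delta l$ postulated in \cite{M1}. If the cells are treated as sharp and counted as there, the deviation is $4\rho(l)/\ln(l/\delta l)$, which has the order of Eq.(\ref{old}).

In Eq.(\ref{exact}), however, the cell contributes more than the box. We have $\rho(s)\asymp\varphi(s)/s$ and $\varphi(l)/l\leq(\epsilon/l)^a\varphi(\epsilon)/\epsilon$. So there is a constant $M\geq2$ such that $\rho(l)\leq\rho(\epsilon)/2$ whenever $\epsilon$ is large and $l\geq M\epsilon$. The denominator of Eq.(\ref{exact}) is then within a factor of two of $\ln(l/\epsilon)$. We conclude that \emph{if $\delta l\asymp\varphi(l)$ for a growth law $\varphi$, then uniformly for all large $\epsilon$ and all $l\geq M\epsilon$}
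\begin{equation}\label{main}
4-\alpha_{\rm op}(\epsilon,l)\asymp\frac{\delta\epsilon}{\epsilon\,\ln(l/\epsilon)}~,
\end{equation}
\emph{where $\delta\epsilon=\sigma(\epsilon)$ is the uncertainty of the cell.}

Let us insert the law (\ref{law}) and write $r=l/l_P$. At a fixed ratio $l/\epsilon\geq M$ the deviation is of order $r^{\chi-1}$, without the logarithmic suppression of Eq.(\ref{old}). At the resolution $\epsilon=\delta l$ used in \cite{M1} it is of order $r^{-\chi(1-\chi)}/\ln r$, that is,
\begin{equation}\label{powers}
\Delta\asymp\frac{1}{r^{2/9}\ln r}\quad(\chi=1/3)~,\qquad\qquad
\Delta\asymp\frac{1}{r^{1/4}\ln r}\quad(\chi=1/2)~.
\end{equation}
These exceed Eq.(\ref{old}) by the factors $r^{4/9}$ and $r^{1/4}$.

The experimental limits used in \cite{M1} are $10^{-7}$ from the electron $g-2$, at $r\sim10^{22}$ \cite{ZS}, and $10^{-11}$ from the Lamb shift, at $r\sim10^{25}$ \cite{MS}. At these scales $r^{-1/4}/\ln r$ is about $6\cdot10^{-8}$ and $10^{-8}$, while the fixed-ratio rate $r^{-1/2}$ is about $10^{-11}$ and $3\cdot10^{-13}$. So the effect can no longer be assumed to lie far below the limits. We do not claim an exclusion, since we have determined neither the prefactor nor the resolution that an atomic process probes.

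\subsection*{Causal sets}

Let us turn to an example in which no uncertainty law has to be assumed. Scatter points in Minkowski space by a Poisson process of constant density \cite{BLMS}, and let a clock advance by one tick $\ell$ at each point on its worldline. Then (i)--(iii) hold, and $T/\ell$ is the length of the longest chain of points between two events, the usual proper time of a causal set \cite{BG}.

To check (iv), take four independent linear coordinates that increase along all worldlines. A diamond of height $l$ fits in a coordinate box containing on average $n\propto l^4$ points. The mean number of chains of $k$ points is then at most $n^k/(k!)^4$, so the mean length of the longest chain is $O(l)$. By superadditivity its ratio to $l$ has a finite positive limit, and this fixes $\ell$.

We use two standard facts about a Poisson process \cite{LP}. The Poincar\'e inequality bounds the variance of a functional by the mean square of its change on adding one point, integrated against the intensity. The Mecke formula equates the mean of a sum over the points of the process with the corresponding integral over one added point. Together they bound the variance by the mean sum of the squared changes caused by removing one point. Such a removal lowers $T$ by at most $\ell$, and only if the point lies on every longest chain. Hence ${\rm Var}\,T_l\leq\ell\,m(l)$ and $\delta l\leq\sqrt{\ell\,l}$. Eq.(\ref{upper}) then bounds $F$ from above.

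For a lower bound, let $q_0\in(0,1)$ be the probability that a diamond of height $\ell$ contains two causally related points. A stack of $k$ such diamonds shows that $P(T^{\ell}_{k\ell}\geq2k\ell)\geq q_0^k$. For large $H$, let $k$ be the largest integer with $q_0^{-2k/3}\leq H/\ell$. Then $w^2\leq12\ell H$, and Eq.(\ref{detour}) gives $k\ell\leq120\,\ell+4F(H)$. Altogether, at large $l$,
\begin{equation}\label{causet}
c\,\ell\ln(l/\ell)\leq F(l)\leq C\sqrt{\ell\,l}~.
\end{equation}
The upper bound removes the logarithmic factor from the estimate of Bollob\'as and Brightwell \cite{BB} and from its Minkowski versions \cite{Madsen}. The lower bound is a counterpart of the divergence proved for Euclidean models in \cite{Nakajima}.

It follows that $\Delta(l,2l)=O\big(\sqrt{\ell/l}\,\big)$ and, by Eq.(\ref{sum}), that $\Delta(l,2l)$ is not $o\big((\ell/l)\ln(l/\ell)\big)$. In particular, for a dimension measured with clocks, a term of order $(\ell/l)^2$ like the one found in \cite{M2} cannot be the leading one, even though the volume has Poisson fluctuations.

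Unequal ticks produce uncertainties at least as large as those of Eq.(\ref{law}). Let each point advance the clock by $\ell\omega$, with independent weights obeying $P(\omega>x)=x^{-\nu}$ for $x\geq1$, where $\nu>4$. The points with $2^k\leq\omega<2^{k+1}$ have density $O(2^{-k\nu})$, so they contribute at most $C\,2^{k(1-\nu/4)}\,l$ to the mean. The sum over $k$ converges, and (iv) again fixes $\ell$.

For large $l$, choose $g$ so that the region $l<t\leq2l$, ${\bf x}^2<gl/4$ contains on average one point with tick at least $g$. Then $g\asymp\ell\,(l/\ell)^\chi$ with $\chi=5/(2\nu-3)$. Route a clock from $0$ to $(3l,{\bf 0})$ through the earliest such point. The Minkowski lengths of the two legs add up to at least $3l-g/2$, and an added point is the earliest one with probability at least $1/e$. The Mecke formula therefore gives
\[
Q(3l)\geq\big\langle(T_{3l}-3l)_+\big\rangle\geq\frac{g}{2e}-2Q(3l)~.
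\]
By Eqs.(\ref{lower}) and (\ref{upperlim}), $\limsup\delta l/l^\chi>0$. The values $\nu=9$ and $\nu=13/2$ give $\chi=1/3$ and $\chi=1/2$.

\section*{Concluding remarks}

The measured interval between two events is a maximum over routes, and for this reason random errors do not average out of it. Under assumptions (i)--(iv) they produce a systematic lag of their own order of magnitude, in the sense of Eqs.(\ref{upper}) and (\ref{lower}). The lag is relatively larger for shorter intervals, which lowers the operational dimension. This gives the sign (\ref{sign}), the two-sided relation (\ref{equiv}) and, for a definite uncertainty law, the formula (\ref{main}) in place of Eq.(\ref{old}).

Let us also state the limits of these results. The light cones are kept fixed, and long-range correlations are excluded by (iii). The uncertainty is the mean absolute deviation. Our upper bounds remain true with the root mean square deviation in its place, and the lower bounds do so when the two are comparable. The constants are far from optimal, and we say nothing about the value of the dimension at the Planck scale.

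Finally, the exponent in Eq.(\ref{law}) is an input to Eq.(\ref{powers}), as it is in \cite{M1}. Our last example realizes it only as a lower bound along a sequence of scales. The exponent of the ordinary four-dimensional causal set remains unknown, and the recent theorem of Armstrong and Bou-Rabee for Euclidean models \cite{AB} suggests that it is below $1/2$. Eqs.(\ref{upper}), (\ref{lower}), (\ref{equiv}) and (\ref{causet}) hold whatever its value.

\end{document}
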